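\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\sB}{{\sf B}}
\newcommand{\sC}{{\sf C}}
\newcommand{\ri}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hR}{\widehat R}
\newcommand{\db}{\bar\partial}
\newcommand{\III}{{|}\mkern -1.6mu{|}\mkern -1.6mu{|}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Real}{Re}
\numberwithin{equation}{section}
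\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The $\sin\Theta$ theorem for non-normal operators]
{Graph Subspaces and the $\sin\Theta$ Theorem for Non-Normal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Davis--Kahan $\sin\Theta$ theorem to finite clusters of
eigenvalues of arbitrary closed operators. Let $P$ be the Riesz
projection of an operator $A$ associated with an isolated part of its
$\eps$-pseudospectrum that contains $n$ eigenvalues. Our main result is
the following. There is an equivalent inner product in which $P$ is
orthogonal and in which, for all perturbations $V$ with $\|V\|<\eps$ at
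once, the $j$-th largest angle between the spectral subspaces of $A$ and
$A+V$ satisfies
$$
\sin\theta_j\le c\,\frac{\|V\|}{\eps}\sqrt{\frac nj},
$$
where $c$ is an absolute constant. The factor $\sqrt{n/j}$ cannot be
improved. For matrices, the best gap in such an estimate agrees with the
level at which the pseudospectral components coalesce, up to a factor of
order $\sqrt n$. If $A=\diag\{A_0,A_1\}$, the entry $A_0$ has order $n$,
and the $\eps$-pseudospectra of the entries are disjoint, we prove that
the Riccati equation $QA_0-A_1Q+QBQ=D$ has a solution whose graph is the
perturbed spectral subspace whenever
$\|B\|\,\|D\|<\eps^2/(\sqrt n+3/2)$. The order of this bound in $n$ is
also optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How far a perturbation can turn a spectral subspace is one of the basic
questions of perturbation theory. The answer decides whether the
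perturbed subspace is a graph over the unperturbed one, and hence whether
the perturbed operator can be block diagonalized by means of the Riccati
equation
\begin{equation}\label{ric}
QA_0-A_1Q+QBQ=D.
\end{equation}

For self-adjoint operators the answer is governed by one number, the
distance $d$ between the two parts of the spectrum. The $\sin\Theta$
theorem of Davis and Kahan \cite{DK}, extended to interlacing spectra by
Bhatia, Davis, and McIntosh \cite{BDM}, bounds the angles by a multiple
of $\|V\|/d$. Albeverio, Makarov, and Motovilov \cite{AMM} proved that
\eqref{ric} is solvable if $\|B\|\,\|D\|<d^2/\pi^2$. For further work on
the constants see \cite{KMM}, \cite{Se}. Thus the subspaces are under
control until $\|V\|$ reaches a fixed fraction of the size at which the
two parts of the spectrum can meet.

For non-normal operators the situation has been less satisfactory. The
two parts of the spectrum stay apart under all perturbations with
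$\|V\|<\eps$ as long as they lie in different components of the
pseudospectrum
$$
\spec_\eps(A)=\spec(A)\cup\{z:\ \|(A-z)^{-1}\|>1/\eps\},
$$
and for matrices this condition is also necessary; see Varah \cite{Va},
Demmel \cite{De}, and Alam and Bora \cite{AB}. The largest such $\eps$ is
therefore the natural substitute for $d/2$. The standard theorem on
subspaces, due to Stewart \cite{St71}, \cite{St73}, uses a different
quantity. It solves \eqref{ric} under the condition
$\|B\|\,\|D\|<\sep^2/4$, where $1/\sep$ is the norm of the inverse of the
map $Q\mapsto QA_0-A_1Q$. For refinements and related bounds we refer to
Karow and Kressner \cite{KK} and to Lyu and Wang \cite{LW}. As is known
from \cite{Va}, the ratio $\sep/\eps$ can be arbitrarily small. In fact,
already for $2\times2$ entries the angles can be close to $\pi/2$ while
$\|V\|/\eps$ is close to zero (Example \ref{ex}).

The main goal of the present paper is to show that this difficulty is
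removed by a single similarity transformation, which does not depend on
the perturbation. Suppose that an isolated part of $\spec_\eps(A)$
contains $n$ eigenvalues. We construct an equivalent inner product in
which the two complementary spectral subspaces of $A$ are orthogonal and
the angles $\theta_1(V)\ge\theta_2(V)\ge\dots$ through which they turn
satisfy
\begin{equation}\label{main}
\sin\theta_j(V)\le c\,\frac{\|V\|}{\eps}\sqrt{\frac nj},
\qquad j=1,\dots,n,\quad \|V\|<\eps
\end{equation}
(Theorem \ref{sin}). Here $\|V\|$ is the original norm and $c$ is an
absolute constant. Neither $\|A\|$, nor the norm of the Riesz projection,
nor the shape of the pseudospectrum, nor the dimension of the space
enters the estimate. The average of the sines is at most $2c\|V\|/\eps$,
just as in the self-adjoint case. The largest angle can exceed this by a
factor of order $\sqrt n$, and the whole profile $\sqrt{n/j}$ is optimal.

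Our second result concerns the block operator matrices
$A=\diag\{A_0,A_1\}$ in an orthogonal sum $\cH_0\oplus\cH_1$, with
$\dim\cH_0=n$ and $\spec_\eps(A_0)\cap\spec_\eps(A_1)=\emptyset$. For the
spectral subspace $\cL$ of $A+V$ that originates from $\cH_0$ we prove
that
\begin{equation}\label{defect}
\dim(\cL\cap\cH_1)\le\frac{n\kappa^4}{(1-\kappa^2)^3},
\qquad \kappa=\frac{\|V\|}{\eps}<1.
\end{equation}
Consequently, \eqref{ric} is solvable if
$$
\|B\|\,\|D\|<\frac{\eps^2}{\sqrt n+3/2},
$$
however small $\sep$ may be. Here, too, the order in $n$ is optimal for
the graph property of $\cL$.

These results require one of the two spectral subspaces to be
finite-dimensional, and the absolute constants are not claimed to be best
possible. For self-adjoint operators the classical bounds remain
stronger.

The paper is organized as follows.

In Section \ref{S2} we replace the contour integral for a Riesz
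projection by an area integral. The length of the contour cannot be
controlled, but the square of the new density has an integral of order
$n$ (Theorem \ref{dens}).

In Section \ref{S3} we combine this with Cwikel's estimate to prove
\eqref{main}. We also prove a converse for matrices (Theorem \ref{conv}).

Section \ref{S4} is devoted to \eqref{defect} and to the Riccati
equation.

In Section \ref{S5} we construct examples showing that \eqref{main} and
\eqref{defect} are sharp.

\section{The regularized resolvent}\label{S2}

The purpose of this section is to obtain a representation of Riesz
projections that is insensitive to the geometry of the pseudospectrum.

Throughout, $\cH$ is a separable complex Hilbert space. We write
$\cB(\cH)$ and $\cB_2(\cH)$ for the bounded and the Hilbert--Schmidt
operators, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $s_j$ for the
singular values in decreasing order. The area measure in $\bbC$ is
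$d^2z$, and $\partial=\partial/\partial z$,
$\db=\partial/\partial\bar z$.

\begin{hypothesis}\label{H1}
Assume that $A$ is a closed densely defined operator in $\cH$, that
$\eps>0$, and that $\Omega$ is a bounded union of connected components of
$\spec_\eps(A)$. Assume that the Riesz projection $P$ of $A$ associated
with $\spec(A)\cap\Omega$ has finite rank $n\ge1$.
\end{hypothesis}

The function $s(z)=\|(A-z)^{-1}\|^{-1}$, set equal to zero on $\spec(A)$,
is continuous, and $s\ge\eps$ on $\partial\Omega$. Hence
$K_r=\{z\in\Omega:\ s(z)\le r\}$ is compact for $r<\eps$. If
$\|V\|\le r$, then $\spec(A+V)\cap\Omega\subset K_r$. The corresponding
Riesz projection is
\begin{equation}\label{riesz}
P_V=-\frac1{2\pi\ri}\int_\Gamma(A+V-z)^{-1}dz,
\end{equation}
where $\Gamma$ is the boundary of a smoothly bounded, relatively compact
neighborhood of $K_r$ in $\Omega$. It is holomorphic in the ball
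$\|V\|<\eps$, and so it has rank $n$ there.

Dividing $A$ and $V$ by $\eps$, \emph{we assume in the rest of this
section that $\eps=1$}. For $z\in\Omega$ put
$$
T=A-z,\qquad X=T^*T,\qquad Y=TT^*.
$$

\begin{lemma}\label{small}
The spectral projections $\Pi_X$ and $\Pi_Y$ of $X$ and $Y$ associated
with $[0,1)$ have rank at most $n$.
\end{lemma}

\begin{proof}
Suppose that $\ran\Pi_X$ contains an $(n+1)$-dimensional subspace, and
let $\Pi$ be the orthogonal projection onto it. Then $V=-T\Pi$ has norm
less than one and $\ran\Pi\subset\ker(A+V-z)\subset\ran P_V$, which is
impossible. For $Y$ apply the same argument to $A^*$.
\end{proof}

Fix $L\in(1,2]$ and a smooth function $h$ on $[0,\infty)$ such that
$h(0)=0$, $0\le h'\le L$, and $h=1$ in a neighborhood of $[1,\infty)$.
Let $\psi(\lambda)=h(\lambda)/\lambda$.

\begin{definition}
The \emph{regularized resolvent} of $A$ and its \emph{density} are
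$$
\hR(z)=T^*\psi(TT^*),\qquad E(z)=-\db\hR(z),\qquad z\in\Omega.
$$
\end{definition}

Outside a compact subset of $\Omega$ we have $\hR(z)=(A-z)^{-1}$ and
$E(z)=0$. For an operator of the form $N=(I+X)^{-1/2}N'(I+Y)^{-1/2}$ with
$N'\in\cB_2(\cH)$ we write $\III N\III_z=\|N'\|_2$.

\begin{theorem}\label{dens}
Assume Hypothesis \ref{H1} with $\eps=1$. Then:
\begin{enumerate}
\item[(i)] $\hR$ is of class $C^2$ in the operator norm, and
$\|\hR\|\le\sqrt L$. The operators $(I+X)^{1/2}\hR$ and $\hR(I+Y)^{1/2}$
have norm at most $\sqrt{1+L}$.
\item[(ii)] $\displaystyle P=\frac1\pi\int_\Omega E(z)\,d^2z$.
\item[(iii)] $\displaystyle\int_\Omega\|E(z)\|_2^2\,d^2z\le\pi Ln$ \ and
\ $\displaystyle\int_\Omega\III E(z)\III_z^2\,d^2z\le4\pi Ln$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The operator $\hR(z)$ is the upper right entry of $\varphi(\bD)$,
where
$$
\bD=\begin{pmatrix}0&T^*\\T&0\end{pmatrix},\qquad
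\varphi(t)=\frac{h(t^2)}t .
$$
Since $h(\lambda)\le\min\{L\lambda,1\}$, we have $\varphi^2\le L$ and
$(1+t^2)\varphi(t)^2\le1+L$. This gives the norm bounds. The function
$\varphi$ is smooth and equals $1/t$ for $|t|\ge1$. By the
Helffer--Sj\"ostrand formula \cite[Section 2.2]{Da} there is a complex
Radon measure $\mu$ on $\bbC\setminus\bbR$, depending only on $\varphi$,
such that
\begin{equation}\label{HS}
\varphi(\bD)=\int(\bD-\zeta)^{-1}d\mu(\zeta),\qquad
\int|\Img\zeta|^{-k}\,d|\mu|(\zeta)<\infty,\quad k=1,2,3,
\end{equation}
for every self-adjoint $\bD$. Our $\bD$ depends on $z$ only through a
bounded real-linear term, so \eqref{HS} can be differentiated twice under
the integral sign.

(ii) Choose $\Gamma$ in \eqref{riesz} so that $\hR$ is the resolvent on
and outside $\Gamma$, and apply Stokes' theorem.

(iii) The diagonal entries of $(\bD-\zeta)^{-1}$ are
$\zeta(X-\zeta^2)^{-1}$ and $\zeta(Y-\zeta^2)^{-1}$. The only nonzero
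entry of $\db\bD$ is $-I$, in the upper right corner. Hence
$E(z)=\mathcal T(I)$, where
$$
\mathcal T(K)=-\int\zeta^2(X-\zeta^2)^{-1}K(Y-\zeta^2)^{-1}d\mu(\zeta).
$$
As $\varphi$ is odd, the scalar case of \eqref{HS} gives
$h(\lambda)=\int\lambda(\lambda-\zeta^2)^{-1}d\mu(\zeta)$, and therefore
$$
-\int\frac{\zeta^2\,d\mu(\zeta)}{(\lambda-\zeta^2)(\nu-\zeta^2)}
=\frac{h(\lambda)-h(\nu)}{\lambda-\nu}=:h^{[1]}(\lambda,\nu),
\qquad\lambda,\nu\ge0,
$$
with $h^{[1]}(\lambda,\lambda)=h'(\lambda)$. Left multiplication by $X$
and right multiplication by $Y$ are commuting self-adjoint operators in
the Hilbert space $\cB_2(\cH)$, and on this space $\mathcal T$ is the
function $h^{[1]}$ of these two operators.

Since $h^{[1]}=0$ on $[1,\infty)^2$, we have
$\mathcal T(\Pi_X^\perp K\Pi_Y^\perp)=0$ for $K\in\cB_2(\cH)$. Letting
$K$ run through finite-rank projections increasing to $I$, we obtain by
dominated convergence
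$\Pi_X^\perp E\,\Pi_Y^\perp=\mathcal T(\Pi_X^\perp\Pi_Y^\perp)=0$. Thus
$E=\mathcal T(J)$ with $J=I-\Pi_X^\perp\Pi_Y^\perp$. By Lemma
\ref{small}, both $E$ and $J$ have rank at most $2n$. Moreover,
$\tr E=\tr(EJ^*)$. Let $m$ be the scalar spectral measure of the vector
$J\in\cB_2(\cH)$ with respect to the two multiplication operators. Then
\begin{gather*}
\tr E=\int h^{[1]}dm,\qquad \|E\|_2^2=\int(h^{[1]})^2dm,\\
\III E\III_z^2=\int(1+\lambda)(1+\nu)(h^{[1]})^2dm .
\end{gather*}
We have $0\le h^{[1]}\le L$ and $(1+\lambda)(1+\nu)h^{[1]}\le4L$. The
latter is clear if $\lambda,\nu\le1$ or $\lambda,\nu\ge1$. If
$\lambda<1<\nu$, it follows from
$h^{[1]}\le L(1-\lambda)/(\nu-\lambda)$ and
$(1+\nu)/(\nu-\lambda)\le2/(1-\lambda)$. Hence
$$
\|E\|_2^2\le L\tr E,\qquad\III E\III_z^2\le4L\tr E .
$$
Being norm continuous and of bounded rank, $E$ is continuous in the trace
norm. So $\int_\Omega\tr E\,d^2z=\pi n$ by (ii), which completes the
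proof.
\end{proof}

\begin{remark}
For a matrix and $h(\lambda)=\lambda/(\lambda+\delta)$, the function
$\pi^{-1}\tr E$ is the familiar regularized density of the Brown measure
(see, e.g., \cite{HS}). Our choice of $h$ confines the density to the
pseudospectrum.
\end{remark}

The same density also describes the perturbed projection.

\begin{lemma}\label{pert}
Let $\sqrt L\,\|V\|<1$. For $z\in\Omega$ put
$$
\hR_V=(I+\hR V)^{-1}\hR,\qquad W=V(I+\hR V)^{-1},\qquad E_V=-\db\hR_V .
$$
Then $P_V=\pi^{-1}\int_\Omega E_V\,d^2z$ and
\begin{equation}\label{EV}
E_V=(I+\hR V)^{-1}E\,(I-V\hR_V)=(I-\hR W)\,E\,(I-W\hR).
\end{equation}
\end{lemma}

\begin{proof}
We have $\hR_V=(A+V-z)^{-1}$ wherever $\hR=(A-z)^{-1}$, so the first
assertion follows from Stokes' theorem. To obtain \eqref{EV}, apply $\db$
to the identity $\hR_V=\hR-\hR V\hR_V$.
\end{proof}

\section{Rotation of spectral subspaces}\label{S3}

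In this section we prove the main result. We begin by showing that the
original inner product has to be given up.

\begin{example}\label{ex}
Let $A=\diag\{A_0,A_1\}$ in $\bbC^2\oplus\bbC^2$, and let the only
nonzero entry of $V$ be $V_{10}=D$, where
$$
A_0=\begin{pmatrix}0&M\\0&0\end{pmatrix},\qquad A_1=I+A_0,\qquad
D=M^{-3/2}\begin{pmatrix}0&0\\1&0\end{pmatrix}.
$$
For $\eps=1/(4M+2)$ the pseudospectra of $A_0$ and $A_1$ lie in the
disjoint discs $|z|<1/2$ and $|z-1|<1/2$. The perturbed subspace is the
graph of the solution $Q$ of $QA_0-A_1Q=D$, and the upper right entry of
$Q$ is $2\sqrt M$. As $M\to\infty$, the ratio $\|V\|/\eps$ tends to zero,
while the largest angle tends to $\pi/2$.
\end{example}

\begin{definition}
An inner product on $\cH$ is \emph{adapted} to $P$ if its norm is
equivalent to the original one and $\ran P$ is orthogonal to $\ker P$.
Given such an inner product and closed subspaces $\cL$ and $\cL'$, the
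principal angles $\theta_j(\cL,\cL')\in[0,\pi/2]$ are defined by
$$
\sin\theta_j(\cL,\cL')=\inf_{\cY}\ \sup\{\dist(x,\cL'):\
x\in\cY\text{ is a unit vector}\},
$$
where $\cY$ runs through the subspaces of $\cL$ of codimension less than
$j$. We put
$$
\theta_j(V)=\max\{\theta_j(\ran P,\ran P_V),\ \theta_j(\ker P,\ker P_V)\}.
$$
The symbol $\|V\|$ always refers to the original norm.
\end{definition}

Let $\dot H^{\pm1/2}$ be the homogeneous Sobolev spaces of functions on
$\bbC$ with values in a separable Hilbert space, with the norms
$\||\nabla|^{\pm1/2}F\|_{L^2}$. Recall that $\dot H^{1/2}\subset L^4$ and
$L^{4/3}\subset\dot H^{-1/2}$. The Cauchy transform
$$
(\cC u)(z)=\frac1\pi\int\frac{u(w)}{z-w}\,d^2w,\qquad u\in L^{4/3},
$$
is a Fourier multiplier of modulus $2/|\xi|$, so
$\|\cC u\|_{\dot H^{1/2}}=2\|u\|_{\dot H^{-1/2}}$.

\begin{lemma}\label{cw}
There is an absolute constant $c_0$ such that multiplication by an
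operator-valued function $M$ satisfies
$$
s_j\big(M:\dot H^{1/2}\to\dot H^{-1/2}\big)\le
\frac{c_0}{\sqrt j}\Big(\int\|M(z)\|_2^2\,d^2z\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
We use the operator-valued version of Cwikel's theorem \cite{Cw}, due to
Hundertmark \cite{Hu}; see \cite[Theorem 3.1]{Fr} with $q=4$ and
$g(\xi)=|\xi|^{-1/2}$. It states that, as an operator in $L^2$,
$$
s_j\big(G|\nabla|^{-1/2}\big)^4\le\frac cj\int\tr|G(z)|^4\,d^2z
$$
with an absolute constant $c$. By the polar decomposition, $M=G_1^*G_2$
with $\tr|G_i|^4=\|M\|_2^2$. It remains to use the inequality
$s_{2j-1}(K_1^*K_2)\le s_j(K_1)s_j(K_2)$ for $K_i=G_i|\nabla|^{-1/2}$.
\end{proof}

\begin{theorem}\label{star}
Assume Hypothesis \ref{H1}. Then there is an equivalent Hilbert norm
$\|\cdot\|_*$ on $\cH$ in which the singular values of $P_V-P$ satisfy
$$
s_j^*(P_V-P)\le c_1\frac{\|V\|}{\eps}\sqrt{\frac nj}
\qquad\text{for all }j\ge1\text{ and }\|V\|\le\frac\eps4 .
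$$
Here $c_1$ is an absolute constant.
\end{theorem}

\begin{proof}
Let $\eps=1$ and $L=2$.

\emph{The norm.} Say that
$F=(f,g)\in\dot H^{1/2}(\bbC;\cH\oplus\cH)$ \emph{represents} $x\in\cH$
if
\begin{equation}\label{rep}
f(z)\in\dom(A)\quad\text{and}\quad x=(A-z)f(z)+g(z)
\quad\text{for a.e. }z\in\Omega .
\end{equation}
Fix $\chi\in C_0^\infty(\bbC)$ with $\chi=1$ on $\Omega$, let
$\eta=1/\|\chi\|_{\dot H^{1/2}}$, and put
$$
\|x\|_*^2=\eta^2\|x\|^2+
\inf\{\|F\|_{\dot H^{1/2}}^2:\ F\text{ represents }x\}.
$$
Since $A$ is closed and $\dot H^{1/2}\subset L^4$, the functions
representing zero form a closed subspace. The pair $(0,\chi x)$
represents $x$. Hence the infimum is attained at a function $F_x$ that
depends linearly on $x$. So $\|\cdot\|_*$ is a Hilbert norm, and
$\eta^2\|x\|^2\le\|x\|_*^2\le(\eta^2+\eta^{-2})\|x\|^2$.

\emph{The density of $P_V-P$.} Let $\kappa=\|V\|\le1/4$, so that
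$\|W\|\le2\kappa$. By Lemma \ref{pert},
$P_V-P=\pi^{-1}\int_\Omega N\,d^2z$, where
$$
N=E_V-E=-\hR WE-EW\hR+\hR WEW\hR .
$$
By Theorem \ref{dens}(i), left multiplication by $\hR W$ and right
multiplication by $W\hR$ each multiply the norm $\III\cdot\III_z$ by at
most $2\sqrt3\,\kappa\le4\kappa\le1$. Hence
$\III N\III_z\le12\kappa\III E\III_z$. For $z\in\Omega$ define
$$
M(z)(f,g)=\big(N(Tf+g),\ TN(Tf+g)\big),\qquad f\in\dom(A),\ g\in\cH,
$$
and let $M(z)=0$ outside $\Omega$. We have
$\|(u,Tu)\|=\|(I+X)^{1/2}u\|$ and
$\|(I+Y)^{-1/2}(Tf+g)\|\le\|(f,g)\|$. So $M(z)$ extends to
$\cH\oplus\cH$, with $\|M(z)\|_2\le\III N\III_z$. It is measurable in
$z$, because its matrix elements between $\dom(A)\oplus\cH$ and
$\cH\oplus\dom(A^*)$ are continuous. Theorem \ref{dens}(iii) yields
\begin{equation}\label{M}
\Big(\int\|M(z)\|_2^2\,d^2z\Big)^{1/2}\le12\kappa\sqrt{8\pi n}.
\end{equation}

\emph{The estimate.} Let $x\in\cH$ and $y=(P_V-P)x$. Put $u(w)=N(w)x$ and
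$v(w)=(A-w)u(w)$, extended by zero. These are compactly supported $L^2$
functions, $y=\pi^{-1}\int u\,d^2w$, and by \eqref{rep}
$$
(u,v)=MF_x .
$$
Divide the identity $(A-z)u(w)=v(w)-(z-w)u(w)$ by $\pi(z-w)$ and
integrate in $w$. Since $A$ is closed, we find that for a.e.\ $z$ the
vector $(\cC u)(z)$ lies in $\dom(A)$ and
$$
(A-z)(\cC u)(z)=(\cC v)(z)-y .
$$
Thus $(-\cC u,\cC v)$ represents $y$. Also
$\eta\|y\|=\pi^{-1}\eta\|\int\chi u\,d^2w\|\le
\pi^{-1}\|u\|_{\dot H^{-1/2}}$. Therefore
$$
\|(P_V-P)x\|_*\le3\|MF_x\|_{\dot H^{-1/2}},\qquad
\|F_x\|_{\dot H^{1/2}}\le\|x\|_* .
$$
By the minimax principle,
$s_j^*(P_V-P)\le3s_j(M:\dot H^{1/2}\to\dot H^{-1/2})$. Combining this
with Lemma \ref{cw} and \eqref{M} completes the proof.
\end{proof}

\begin{remark}
Quotients of vector-valued Sobolev spaces by the range of $A-z$ go back
to Putinar's work on hyponormal operators \cite{Pu}. The idea of turning
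a resolvent bound into a change of inner product is familiar from the
Kreiss matrix theorem \cite{Kr}.
\end{remark}

We can now prove the main result of the paper.

\begin{theorem}\label{sin}
There is an absolute constant $c$ with the following property. Under
Hypothesis \ref{H1} there is an inner product adapted to $P$ in which
$$
\sin\theta_j(V)\le c\,\frac{\|V\|}{\eps}\sqrt{\frac nj},
\qquad j=1,\dots,n,
$$
for every $V\in\cB(\cH)$ with $\|V\|<\eps$.
\end{theorem}

\begin{proof}
Take the inner product with the norm
$\|x\|_\circ^2=\|Px\|_*^2+\|(I-P)x\|_*^2$. If $c\ge4$, there is nothing
to prove for $\|V\|>\eps/4$. Let $\|V\|\le\eps/4$ and $\Delta=P_V-P$.

For $x\in\ran P$ we have $x+\Delta x\in\ran P_V$ and
$P\Delta x=-\Delta^2x$. For $x\in\ker P$ we have $x-\Delta x\in\ker P_V$
and $(I-P)\Delta x=\Delta^2x$. In both cases $\|x\|_\circ=\|x\|_*$, and
the distance from $x$ to the corresponding perturbed subspace is at most
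$$
\|\Delta x\|_\circ\le\|\Delta x\|_*+2\|\Delta^2x\|_* .
$$
Let $t=s_k^*(\Delta)$, and choose a subspace $\cY$ of codimension at most
$k-1$ on which $\|\Delta x\|_*\le t\|x\|_*$. The subspace
$\{x\in\cY:\ \Delta x\in\cY\}$ has codimension at most $2k-2$. Hence
$$
\sin\theta_{2k-1}(V)\le\min\{1,t+2t^2\}\le2t .
$$
Now take $k=\lceil j/2\rceil$ and apply Theorem \ref{star}.
\end{proof}

The next consequence does not refer to any new inner product.

\begin{corollary}
Assume Hypothesis \ref{H1} and let $\|V\|\le\eps/4$. Then the eigenvalues
of $P_V-P$, ordered by decreasing modulus and counted with algebraic
multiplicity, satisfy
$$
|\lambda_j(P_V-P)|\le\sqrt e\,c_1\frac{\|V\|}{\eps}\sqrt{\frac nj}.
$$
\end{corollary}

\begin{proof}
Use Weyl's inequality $|\lambda_j|^j\le s_1^*\cdots s_j^*$ and
$j!\ge(j/e)^j$.
\end{proof}

In particular, the binomial series for $(I-(P_V-P)^2)^{-1/2}$, which
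defines Kato's transformation carrying $P$ into $P_V$
\cite[Section I.4.6]{Ka}, converges in a ball of radius proportional to
$\eps/\sqrt n$.

We finish the section by showing that $\eps$ is the correct notion of a
gap. Let $A$ be a matrix, let $\sigma$ be a nonempty proper subset of
$\spec(A)$, and let $P$ be the associated Riesz projection, of rank $n$.
Let $\eps_*$ be the largest $\eps$ for which no component of
$\spec_\eps(A)$ meets both $\sigma$ and $\spec(A)\setminus\sigma$. Let
$d_*$ be the supremum of those $d$ for which some adapted inner product
satisfies
\begin{equation}\label{d}
\sin\theta_1(V)\le\|V\|/d\qquad\text{for all }\|V\|<\eps_* .
\end{equation}

\begin{theorem}\label{conv}
One has $\ \eps_*/(c\sqrt n)\le d_*\le\sqrt2\,\eps_*$.
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{sin}. Write
$\spec_{\eps_*}(A)=\Omega\cup\Omega'$, where $\Omega$ consists of the
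components meeting $\sigma$ and $\Omega'$ of the others. The resolvent
norm of a matrix has no local maxima off the spectrum (see \cite{TE}), so
$\{s\le\eps_*\}=\overline\Omega\cup\overline{\Omega'}$. The two closures
have a common point $z_0$, for otherwise $\eps_*$ could be increased. We
have $s(z_0)=\eps_*$. The unit vectors $v$ with $\|(A-z_0)v\|=\eps_*$
form the unit sphere $S$ of a complex subspace, and so $S$ is connected.

Suppose that \eqref{d} holds with $d>\sqrt2\,\eps_*$, and let
$\alpha=\arcsin(\eps_*/d)<\pi/4$. Let $\cK_0$ and $\cK_1$ be the closed
cones of vectors that make an angle at most $\alpha$ with $\ran P$ and
$\ker P$, respectively, in the adapted inner product. They meet only at
zero. For $\|V\|<\eps_*$ we have $\ran P_V\subset\cK_0$ and
$\ker P_V\subset\cK_1$, so the projections $P_V$ are uniformly bounded.

If $z\in\Omega$ and $v$ is a unit vector with $\|(A-z)v\|=s(z)$, then
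$v\in\ran P_V$ for $V=-(A-z)vv^*$. Letting $z\to z_0$, we see that $S$
meets $\cK_0$. In the same way, using $\Omega'$, it meets $\cK_1$.

Now take any $v\in S$ and put $V=-(A-z_0)vv^*$. A limit point $P'$ of
$P_{tV}$ as $t\uparrow1$ is a projection commuting with $A+V$. Since
$\ker(A+V-z_0)=\bbC v$, either $P'v=v$ or $P'v=0$. Hence
$v\in\cK_0\cup\cK_1$. This contradicts the connectedness of $S$.
\end{proof}

\section{Graph subspaces and the Riccati equation}\label{S4}

By Theorem \ref{sin}, the subspace $\ran P_V$ is a graph over $\ran P$
whenever $\|V\|<\eps/(c\sqrt n)$. We now show that much larger
perturbations are allowed if $P$ is orthogonal from the outset.

\begin{hypothesis}\label{H2}
Assume that $A=\diag\{A_0,A_1\}$ in the orthogonal sum
$\cH=\cH_0\oplus\cH_1$, where $1\le n=\dim\cH_0<\infty$ and $A_1$ is
closed and densely defined. Assume that
$\spec_\eps(A_0)\cap\spec_\eps(A_1)=\emptyset$.
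\end{hypothesis}

Then Hypothesis \ref{H1} holds with $\Omega=\spec_\eps(A_0)$, and $P$ is
the orthogonal projection onto $\cH_0$. The components of a vector
$x\in\cH$ are denoted by $x_0$ and $x_1$.

The following lemma is a form of the inequality between energy and degree
for maps into a Grassmannian, which goes back to Belavin and Polyakov
\cite{BP}.

\begin{lemma}\label{degree}
Let $F:\bbC\to\cB(\bbC^\ell,\cH)$ be of class $C^2$ and injective at
every point. Assume that near infinity $F$ is holomorphic and
$F(z)=F_\infty/z+O(z^{-2})$ with $F_\infty$ injective. Then
$$
\pi\ell\le\int\big\|(\db F)(F^*F)^{-1/2}\big\|_2^2\,d^2z .
$$
\end{lemma}

\begin{proof}
Put $G=F^*F$, $F^+=G^{-1}F^*$, and $\Pi=I-FF^+$. Then $\Pi$ is an
orthogonal projection, and
$$
\partial F^+=G^{-1}(\db F)^*\Pi-F^+(\partial F)F^+ .
$$
The same formula holds with $\partial$ and $\db$ interchanged. Hence
$$
\partial\tr(F^+\db F)-\db\tr(F^+\partial F)
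=\|\Pi(\db F)G^{-1/2}\|_2^2-\|\Pi(\partial F)G^{-1/2}\|_2^2 .
$$
By Stokes' theorem, the integral of the left-hand side over $|z|<r$
equals $\frac\ri2\int_{|z|=r}\tr(F^+dF)$. Near infinity
$\tr(F^+dF)=(-\ell/z+O(|z|^{-2}))\,dz$, so this integral tends to
$\pi\ell$ as $r\to\infty$.
\end{proof}

\begin{theorem}\label{dim}
Assume Hypothesis \ref{H2}, and let $\kappa=\|V\|/\eps<1$. Then
$$
\dim(\ran P_V\cap\cH_1)\le\frac{n\kappa^4}{(1-\kappa^2)^3}.
$$
\end{theorem}

\begin{proof}
Let $\eps=1$, and choose $L>1$ such that $k=\sqrt L\,\kappa<1$. In
$\Omega$ we have $\hR=\diag\{\hR_0,(A_1-z)^{-1}\}$ and $E=PEP$. Outside a
compact set $K\subset\Omega$ we have $\hR_0=(A_0-z)^{-1}$. We use this
formula to extend $\hR_0$ to all of $\bbC$, keeping the bound
$\|\hR_0\|\le\sqrt L$.

Suppose that $\cX=\ran P_V\cap\cH_1\ne\{0\}$, and let $Z$ be the
restriction of $A+V$ to $\ran P_V$. Then $\spec(Z)\subset K$. For
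$x\in\cX$ put
$$
U(z)x=\begin{cases}\hR_V(z)x,&z\in\Omega,\\
(Z-z)^{-1}x,&z\notin K.\end{cases}
$$
The two definitions agree on $\Omega\setminus K$. Each $U(z)$ is
injective, since in $\Omega$ we have $\hR x=(A_1-z)^{-1}x$. Let
$F=(I-P)U$.

Because $x_0=0$, the vector $u=U(z)x$ satisfies $u_0=-\hR_0(Vu)_0$ for
every $z\in\bbC$. Hence
$\|(Vu)_0\|^2\le k^2\|(Vu)_0\|^2+\kappa^2\|u_1\|^2$, that is,
\begin{equation}\label{in}
\|PVU(z)x\|\le\frac{\kappa}{\sqrt{1-k^2}}\,\|F(z)x\| .
\end{equation}
In particular, $u_1=0$ implies $u=0$, so $F(z)$ is injective. Near
infinity $F$ is holomorphic and $F(z)x=-x/z+O(z^{-2})$. Thus Lemma
\ref{degree} applies with $\ell=\dim\cX$.

Outside $K$ we have $\db F=0$. In $\Omega$, by \eqref{EV},
\begin{equation}\label{dF}
\db F=(I-P)(I+\hR V)^{-1}P\cdot E\cdot PVU .
\end{equation}
To estimate the first factor, let $y\in\cH_0$ and
$w=(I+\hR V)^{-1}y=y-\hR Vw$. Put $a_i=\sqrt L\,\|(Vw)_i\|$. Then
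$\|w_0\|\le\|y\|+a_0$ and $\|w_1\|\le a_1$. The inequality
$a_0^2+a_1^2\le k^2\|w\|^2$ gives
$$
(1-k^2)a_1^2\le k^2(\|y\|+a_0)^2-a_0^2\le\frac{k^2}{1-k^2}\|y\|^2 .
$$
So the first factor in \eqref{dF} has norm at most $k/(1-k^2)$. Together
with \eqref{in} this shows that
$$
\big\|(\db F)(F^*F)^{-1/2}\big\|_2^2\le
\frac{k^2\kappa^2}{(1-k^2)^3}\,\|E\|_2^2 .
$$
Lemma \ref{degree} and Theorem \ref{dens}(iii) now give
$\dim\cX\le nk^4/(1-k^2)^3$. Letting $L\downarrow1$ completes the proof.
\end{proof}

\begin{corollary}\label{riccati}
Assume Hypothesis \ref{H2}.
\begin{enumerate}
\item[(i)] If $\|V\|^2<\eps^2/(\sqrt n+3/2)$, then $\ran P_V$ and
$\ker P_V$ are the graphs of bounded operators $Q_{10}:\cH_0\to\cH_1$ and
$Q_{01}:\cH_1\to\cH_0$. Both are holomorphic in $V$ in this ball, so
their perturbation series converge there.
\item[(ii)] Let $B:\cH_1\to\cH_0$ and $D:\cH_0\to\cH_1$ be bounded, with
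$$
\|B\|\,\|D\|<\frac{\eps^2}{\sqrt n+3/2}.
$$
Then the Riccati equation \eqref{ric} has a unique solution
$Q:\cH_0\to\dom(A_1)$ such that $\spec(A_0+BQ)\subset\spec_\eps(A_0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) We have $(1-\kappa^2)^{3/2}\ge1-\frac32\kappa^2>\sqrt n\,\kappa^2$.
Hence $\ran P_V\cap\cH_1=\{0\}$. The same argument applied to $A^*+V^*$
shows that $\ker P_V+\cH_0=\cH$. Since $\ker P_V$ has codimension $n$,
this means that $\ker P_V\cap\cH_0=\{0\}$. So the entry $(P_V)_{00}$ is
invertible, and
$$
Q_{10}=(P_V)_{10}(P_V)_{00}^{-1},\qquad
Q_{01}=-(P_V)_{00}^{-1}(P_V)_{01}.
$$

(ii) The substitution $(B,D,Q)\mapsto(\tau B,D/\tau,Q/\tau)$, $\tau>0$,
preserves the problem. So we may assume that
$V=\left(\begin{smallmatrix}0&B\\D&0\end{smallmatrix}\right)$ satisfies
(i). Equation \eqref{ric} says that the graph of $Q$ is invariant under
$A+V$, and the restriction of $A+V$ to it is then similar to $A_0+BQ$.
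The only $n$-dimensional invariant subspace with spectrum in $\Omega$ is
$\ran P_V$.
\end{proof}

\section{Sharpness of the estimates}\label{S5}

The examples of this section are built from rational functions. We first
show that a realization of such a function can be chosen so that its
pseudospectrum is controlled by the size of the function.

\begin{lemma}\label{real}
Let $\Phi$ be a nonzero rational $r\times r$ matrix function with
$\Phi(z)=O(z^{-2})$ at infinity. For every sufficiently small $\eps>0$
there are matrices $A=\bigoplus A_{ik}$, $\sB$, and $\sC$, where the sum
is over the nonzero entries $\Phi_{ik}$, such that
$$
\sC(A-z)^{-1}\sB=\Phi(z),\qquad\|\sB\|\,\|\sC\|\le2r\eps,\qquad
\spec_\eps(A_{ik})\subset\{z:\ |\Phi_{ik}(z)|>1\}.
$$
The eigenvalues of $A_{ik}$ are the poles of $\Phi_{ik}$, counted with
multiplicity. The $(i,k)$ component of $\sB u$ depends only on $u_k$, and
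$\sC$ maps the $(i,k)$ summand into the $i$-th coordinate axis.
\end{lemma}

\begin{proof}
Take a minimal realization $\phi(z)=l((A'-z)^{-1}b)$ of an entry
$\phi=\Phi_{ik}$, where $b$ is a vector and $l$ is a linear functional.
Since $\phi=O(z^{-2})$, we have $l(b)=0$. So we can choose a basis
$e_1,\dots,e_d$, which we declare orthonormal, with $b=e_d$ and
$l(x)=x_1$. Let $\delta=\sqrt{2\eps}$ and
$S=\diag\{\delta^{-1},1,\dots,1,\delta\}$, and put $A_{ik}=SA'S^{-1}$.
The vector $Sb$ and the functional $l\circ S^{-1}$ both have norm
$\delta$.

The $(1,d)$ entry of $\delta^2(A_{ik}-z)^{-1}$ is $\phi(z)$. The other
entries are $O(\delta)$ uniformly on the closed set $\{|\phi|\le1\}$,
because $(A'-z)^{-1}$ is bounded there. So for small $\eps$ we have
$\|(A_{ik}-z)^{-1}\|\le2/\delta^2=1/\eps$ on this set. Assembling the
scalar realizations gives $\sB$ and $\sC$, each of norm at most
$\sqrt r\,\delta$.
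\end{proof}

For a rational function $f$ and a set $G\subset\bbC$, let $[f]_G$ be the
sum of the principal parts of $f$ at its poles in $G$. The next lemma is
an instance of the known connection between spectral subspaces and
Wiener--Hopf factorization \cite{BGK}.

\begin{lemma}\label{WH}
Let $\Phi(z)=\sC(A-z)^{-1}\sB$, $t\in\bbC$, and $V=t\sB\sC$. Assume that
$u=[u]_G$ is a nonzero rational vector function and that $(I+t\Phi)u$ has
no poles in $G$. Then there is $x\ne0$ such that $(A+V-z)^{-1}x$ has all
its poles in $G$ and $(A-z)^{-1}x$ has no poles in $G$.
\end{lemma}

\begin{proof}
Write $t(A-z)^{-1}\sB u=g-f$, where $f=-[t(A-z)^{-1}\sB u]_G$. Then
$\sC f=-[t\Phi u]_G=u$. Hence $f\ne0$ and $(A-z)g=(A+V-z)f$. The
left-hand side has no poles in $G$, the right-hand side has none outside
$G$, and both are bounded at infinity. So both equal a constant vector
$x\ne0$.
\end{proof}

For $m\ge3$ consider the disjoint open sets
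$$
G_0=\{|z|<1,\ \Real z^m>0\},\qquad G_1=\{|z|<1,\ \Real z^m<0\}.
$$

\begin{lemma}\label{pq}
There is an absolute constant $\gamma>0$ such that for every $m\ge3$
there are rational functions $p$ and $q$ with the following properties:
\begin{enumerate}
\item[(i)] $|p(z)|\le(1+|z|)^{-3}$ outside $G_0$, and
$|q(z)|\le(1+|z|)^{-3}$ outside $G_1$;
\item[(ii)] $p$ has exactly $m^2$ poles, all simple, and the residue of
$pq$ at each of them is $\gamma^2/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a product of the kind by which Barrett and Eremenko \cite{BE}
obtained rational maps with small spherical derivative. Put
$$
\beta(w)=\prod_{k=1}^m\frac{w-2^{-k}}{w+2^{-k}},\qquad
\rho(z)=\beta(z^m),\qquad
p=\gamma\Big(\frac1\rho-1\Big),\qquad q=\frac\gamma m\,\rho' .
$$
The function $\rho$ has $m^2$ simple zeros, all in $G_0$, which gives
(ii).

Let $w=z^m$, so that $q=\gamma w\beta'(w)/z$. For $\Real w\le0$ we have
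$|\beta|\ge1$, and so $|p|\le2\gamma$. For $\Real w\ge0$ each factor of
$\beta$ has modulus at most one, and so
$$
|w\beta'(w)|\le\sum_{k=1}^m\frac{2\cdot2^{-k}|w|}{|w|^2+4^{-k}}
\le2\sum_{k=1}^m\min\Big\{2^k|w|,\frac1{2^k|w|}\Big\}
\le\min\{8,\,4(2|z|)^m\}.
$$
Hence $|q|\le16\gamma$ there. Finally, for $|w|\ge1$ both
$|\log\beta(w)|$ and $|w\beta'(w)/\beta(w)|$ are at most $3/|w|$. So for
$|z|\ge1$ the functions $|p|$ and $|q|$ are bounded by an absolute
multiple of $\gamma|z|^{-3}$. Choosing $\gamma$ small proves (i).
\end{proof}

\begin{theorem}\label{sharp}
There are absolute constants $c_2$ and $n_0$ such that the following
holds for all integers $j\ge1$ and $n\ge n_0j$.
\begin{enumerate}
\item[(i)] There are a matrix $A$ satisfying Hypothesis \ref{H1} and a
matrix $V$ with
$$
\|V\|\le c_2(j/n)^{1/2}\eps<\eps,\qquad\dim(\ran P_V\cap\ker P)\ge j .
$$
In particular, $\theta_j(V)=\pi/2$ in every adapted inner product.
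\item[(ii)] There are a matrix $A$ satisfying Hypothesis \ref{H2} and an
off-diagonal matrix $V$ with
$$
\|V\|\le c_2(j/n)^{1/4}\eps<\eps,\qquad\dim(\ran P_V\cap\cH_1)\ge j .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m=\lfloor\sqrt{n/(4j)}\rfloor$, which is as large as we need if
$n_0$ is large. With $p$ and $q$ from Lemma \ref{pq}, put
$$
\omega=-\frac{[pq]_{G_0}}{\gamma^2m}=-\frac1z+O(z^{-2}).
$$
The functions $p$, $\omega$, and $1+z\omega$ vanish at infinity and have
poles only in $G_0$.

For (i), take
$$
\Phi=pq\begin{pmatrix}z&-z^2\\1&-z\end{pmatrix},\qquad
u=\begin{pmatrix}1+z\omega\\\omega\end{pmatrix},\qquad
t=\frac1{\gamma^2m}.
$$
Then $(I+t\Phi)u=(1,0)^T+(\omega+tpq)(z,1)^T$ has no poles in $G_0$.
Lemma \ref{real} gives a matrix $A$ with
$\spec_\eps(A)\subset G_0\cup G_1$. So Hypothesis \ref{H1} holds for
$\Omega=\spec_\eps(A)\cap G_0$, with a projection of rank $4m^2$. The
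matrix $V=t\sB\sC$ satisfies $\|V\|\le4\eps/(\gamma^2m)$. The vector $x$
of Lemma \ref{WH}, with $G=G_0$, lies in $\ran P_V\cap\ker P$.

For (ii), take
$$
\Phi=\begin{pmatrix}0&p&-zp\\zq&0&0\\q&0&0\end{pmatrix},\qquad
u=\begin{pmatrix}-tp\\1+z\omega\\\omega\end{pmatrix},\qquad
t^2=-\frac1{\gamma^2m}.
$$
Then $(I+t\Phi)u=(0,1,0)^T+(\omega-t^2pq)(0,z,1)^T$ has no poles in
$G_0$. In the notation of Lemma \ref{real}, put $A_0=A_{12}\oplus A_{13}$
and $A_1=A_{21}\oplus A_{31}$. Then $A_0$ has order $2m^2$, and
$\spec_\eps(A_i)\subset G_i$ for $i=0,1$. The matrix $V=t\sB\sC$ is
off-diagonal, and $\|V\|\le6\eps/(\gamma\sqrt m)$. Lemma \ref{WH} gives a
nonzero vector in $\ran P_V\cap\cH_1$.

In both cases take the direct sum of $j$ copies of the example, with
$\eps<1$. The rank of $P$ is then at most $n$. To make it exactly $n$,
add an unperturbed block $3I$ of suitable size and include the disc
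$|z-3|<\eps$ in $\Omega$. The proof is complete.
\end{proof}

\begin{remark}
Part (i) shows that the factor $\sqrt{n/j}$ in Theorem \ref{sin} is
optimal up to an absolute constant. Part (ii) does the same for the bound
of order $n\kappa^4$ in Theorem \ref{dim} and for the factor $\sqrt n$ in
Corollary \ref{riccati}. In particular, in contrast with the self-adjoint
case, no condition $\|B\|\,\|D\|<c\,\eps^2$ with an absolute constant
$c>0$ guarantees that the perturbed spectral subspace is a graph.
\end{remark}

\end{document}
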